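# Eternal solutions of the KPZ fixed point by counting crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharjee, Busani and Sorensen proved that, in every exceptional direction, eternal solutions of the KPZ fixed point correspond bijectively to bi-infinite competition interfaces. Their proof and the later classifications rest on Busani's theorem that the directed landscape has no three non-coalescing geodesics with a common direction. That theorem was proved using estimates for the Airy line ensemble. We give a short proof of the full correspondence that does not use it. The main step is an elementary deterministic inequality, which bounds the number of triple branchings of geodesics by the square of a four-point difference of passage times. Busani's theorem follows as a by-product.

## 1. Introduction

### The theorem

Let $\mathcal L(p;q)$ be the directed landscape, defined for $p=(x,s)$ and $q=(y,t)$ with $s<t$. A function $b:\mathbb R^2\to\mathbb R$ is an *eternal solution* if

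$$b(x,t)=\sup_{z\in\mathbb R}\{b(z,s)+\mathcal L(z,s;x,t)\}\qquad\text{for all }x\text{ and all }s<t. \tag{1}$$

It is a *$\xi$-eternal solution* if also $b(x,0)/x\to2\xi$ as $|x|\to\infty$. Two solutions are *equivalent* if they differ by a constant.

Let $W^{\xi\pm}$ be the Busemann process of [BSS], and let $\Xi=\{\xi:W^{\xi-}\ne W^{\xi+}\}$ be the set of exceptional directions. Given $\xi$ and a point $(x_0,s)$, set

$$f(z)=\begin{cases}W^{\xi-}(x_0,s;z,s),&z\le x_0,\\ W^{\xi+}(x_0,s;z,s),&z\ge x_0.\end{cases}$$

For points $q$ later than time $s$, put

$$d_{(x_0,s)}(q)=\sup_{z\ge x_0}\{f(z)+\mathcal L(z,s;q)\}-\sup_{z\le x_0}\{f(z)+\mathcal L(z,s;q)\}.$$

The leftmost and rightmost competition interfaces [RV, BBS1] from $(x_0,s)$ are, for $t>s$,

$$\tau^-_{(x_0,s)}(t)=\inf\{x:d_{(x_0,s)}(x,t)\ge0\},\qquad \tau^+_{(x_0,s)}(t)=\sup\{x:d_{(x_0,s)}(x,t)\le0\}.$$

Let $\mathcal T^{\xi,\pm}$ be the set of continuous $\tau:\mathbb R\to\mathbb R$ such that $\tau(t)=\tau^\pm_{(\tau(s),s)}(t)$ for all $s<t$. These are the bi-infinite interfaces. Let $\overline{\mathcal T}^{\xi,\pm}$ be this set together with the trivial paths $\nu_{-\infty}\equiv-\infty$ and $\nu_{+\infty}\equiv+\infty$.

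**Theorem** ([BBS1, Theorem 1.2]). *On a single event of probability one, for every $\xi\in\Xi$, each of $\overline{\mathcal T}^{\xi,-}$ and $\overline{\mathcal T}^{\xi,+}$ is in bijection with the set of equivalence classes of $\xi$-eternal solutions. Both bijections act as follows.*

1. *The path $\nu_{-\infty}$ is mapped to the class of $W^{\xi+}(0,0;\cdot)$, and $\nu_{+\infty}$ to the class of $W^{\xi-}(0,0;\cdot)$.*
2. *A nontrivial interface $\tau$ is mapped to the class of*
$$b(x,t)=\begin{cases}W^{\xi-}(\tau(0),0;x,t),&x\le\tau(t),\\ W^{\xi+}(\tau(0),0;x,t),&x\ge\tau(t).\end{cases}$$

### Previous proofs

The proof in [BBS1] is developed over five sections and an appendix. Its central input is Busani's no-three-geodesics theorem [Bus]. It also uses the absence of bi-infinite geodesics [Bha], the absence of geodesic bubbles [Bha, Dau], and overlap convergence of geodesics [DSV].

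In 2026, Rassoul-Agha and Sweeney [RS] and Bhattacharjee, Busani and Sorensen [BBS2] classified all eternal solutions, with or without a slope, as max-plus combinations of Busemann functions. In particular, a $\xi$-eternal solution is a maximum of two shifted Busemann functions. This is the most direct earlier treatment that I know. Both papers start from the fact that every semi-infinite geodesic is a Busemann geodesic, which is again Busani's theorem.

That theorem carries the main difficulty, since it excludes a third family of geodesics. Its proof uses transversal fluctuation bounds, the extended directed landscape, a version of Greene's theorem, and estimates on near-touching of the top two Airy lines.

On the lattice, the no-three-geodesics property is due to Coupier [Cou] for exponential weights. A December 2026 preprint [CGM] presents a simple argument for non-solvable corner growth models. I have seen only excerpts of it and cannot exclude an overlap of ideas. I therefore claim no priority for the principle that this property has a soft proof. Nothing from that preprint is used here.

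### What is new

The theorem is not new, and neither is the max-plus formula in Proposition 6. The contribution is a simpler proof.

- **Busani's theorem is replaced by a counting inequality** (Lemma 2). This inequality uses only the fact that crossing geodesics can be swapped. Applying it requires only translation invariance and the parabolic shape of $\mathcal L$.
- **The interfaces are identified directly** as the edges of the level sets of $W^{\xi+}(0,0;\cdot)-W^{\xi-}(0,0;\cdot)$ (Proposition 7). No result on bubbles, bi-infinite geodesics, overlaps or regularity of interfaces is needed.

The only inputs are the basic facts from [DOV] and [BSS] listed in Section 2, all of which the original proof also uses.

Several ideas have precedents. The count is in the spirit of Glimm's quadratic interaction estimate [Gli], Ivanov's use of ordered distance functions [Iva], and the Burton–Keane density argument [BK]. The $b$-rays below are the calibrated curves of weak KAM theory. The formula for the coefficients in Proposition 6 is familiar from max-plus potential theory [AGW] and appears in [BBS2]. That paper also notes that the two terms of the maximum agree along the interface.

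## 2. Notation and inputs

A *path* $g$ is a continuous real function on a time interval, and we write $g[r]=(g(r),r)$. A *geodesic* is a path such that

$$\mathcal L(p;q)=\mathcal L(p;o)+\mathcal L(o;q)$$

for any three of its points $p,o,q$ with increasing times. A *ray from* $q=(y,t)$ is a geodesic $g$ on $(-\infty,t]$ with $g[t]=q$. It has *direction* $\xi$ if $g(r)/|r|\to\xi$ as $r\to-\infty$.

For an eternal solution $b$ and a point $p$ earlier than $q$, define the *defect*

$$e_b(p,q)=b(q)-b(p)-\mathcal L(p;q)\ge0.$$

A *$b$-ray* is a path on some $(-\infty,t]$ on which all defects vanish. It is automatically a ray.

The law of $\mathcal L$ is invariant under translations of the plane [DOV, Lemma 10.2]. The following facts hold on one event of probability one.

**(L1)** $\mathcal L$ is continuous, and $\mathcal L(p;q)\ge\mathcal L(p;o)+\mathcal L(o;q)$ whenever $p,o,q$ have increasing times [DOV, Definition 10.1].

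**(L2)** Any two points with different times are joined by a geodesic [DOV, Lemma 13.2].

**(L3)** There is a random $C<\infty$ such that, for all $x,y$ and $s<t$,

$$\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le C\sqrt R,\qquad R=2+\|(x,s,y,t)\|.$$

This is a weak form of [DOV, Corollary 10.7]. With $\theta=(t-s)/R\le\sqrt2$, the bound there is a constant times $\theta^{1/3}\log^{4/3}(2/\theta)\,R^{1/3}\log^{2/3}R$.

For the remaining facts, write

$$u=W^{\xi-}(0,0;\cdot),\qquad v=W^{\xi+}(0,0;\cdot),\qquad D=v-u.$$

As in [BBS1], time is reversed relative to [BSS].

**(B1)** For every $\xi$, the functions $u$ and $v$ are $\xi$-eternal solutions. Also $W^{\xi-}(p;q)=u(q)-u(p)$ and $W^{\xi+}(p;q)=v(q)-v(p)$ [BSS, Theorem 5.1, Lemma 5.12].

**(B2)** For every $\xi$, any two $u$-rays agree at all sufficiently early times, and so do any two $v$-rays [BSS, Theorem 7.1]. These rays are the Busemann geodesics of [BSS, Theorem 5.9].

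**(B3)** For every $\xi\in\Xi$ and every $t$, the function $x\mapsto D(x,t)$ is nondecreasing and tends to $\pm\infty$ as $x\to\pm\infty$ [BSS, Theorems 5.1(iii), 5.5(ii)].

Proposition 3 removes one further null set, which does not depend on $\xi$. Everything else in the proof is deterministic.

## 3. Counting triple branchings

This section does not use the Busemann process.

**Lemma 1.** *Let $p,q$ be later than time $r$, with $q$ not earlier than $p$. Put $F(z)=\mathcal L(z,r;q)-\mathcal L(z,r;p)$.*

*(a) If $p$ and $q$ have the same time and $p$ is to the left of $q$, then $F$ is nondecreasing.*

*(b) In all cases, $F(z')\le\max\{F(z),F(z'')\}$ whenever $z\le z'\le z''$.*

*(c) If $p$ lies on a geodesic from $(z_*,r)$ to $q$, then $F$ is nonincreasing on $(-\infty,z_*]$ and nondecreasing on $[z_*,\infty)$.*

*Proof.* (a) This is the usual quadrangle inequality. For $z<z'$, a geodesic from $(z,r)$ to $q$ meets a geodesic from $(z',r)$ to $p$. Swapping them at a meeting point and using (L1) gives

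$$\mathcal L(z,r;q)+\mathcal L(z',r;p)\le\mathcal L(z,r;p)+\mathcal L(z',r;q).$$

(b) If $p$ and $q$ have the same time, then $F$ is monotone by (a). Otherwise, take a geodesic from $(z',r)$ to $q$, and let $o$ be its point at the time of $p$. The function

$$G(w)=\mathcal L(w,r;o)+\mathcal L(o;q)-\mathcal L(w,r;p)$$

is monotone by (a). Also $G\le F$ by (L1), with equality at $z'$. Hence

$$F(z')=G(z')\le\max\{G(z),G(z'')\}\le\max\{F(z),F(z'')\}.$$

(c) We may assume $p\neq q$. By (L1), $F\ge\mathcal L(p;q)=F(z_*)$. Now apply (b) with $z_*$ as one of the outer points. ∎

**Definition.** A *trident* with times $s<t$ and gap $\delta>0$ is a triple of rays $g_1,g_2,g_3$ from a common point $q$ at time $t$, with the following two properties. First, $g_1\le g_2\le g_3$ on $(-\infty,s]$. Second, the point $p=g_2[s]$ satisfies

$$\mathcal L(g_k[r];q)-\mathcal L(g_k[r];p)\ge\mathcal L(p;q)+\delta\qquad(r<s,\ k=1,3). \tag{2}$$

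Thus, starting from either outer ray, a detour through $p$ costs at least $\delta$.

Two tridents are *separated* if, after possibly exchanging them, either $t\le\tilde s$, or else $s=\tilde s$ and $g_3(s)\le\tilde g_1(s)$. Here tildes refer to the second trident.

**Lemma 2 (counting inequality).** *Fix times $r<r'$ and intervals $J=[z_-,z_+]$ and $I=[y_-,y_+]$. Consider $m$ pairwise separated tridents with gap $\delta$ and times later than $r'$. Suppose all their rays lie in $J$ at time $r$ and in $I$ at time $r'$. Then $m\delta^2\le Q^2$, where*

$$Q=\mathcal L(z_+,r;y_+,r')-\mathcal L(z_-,r;y_+,r')-\mathcal L(z_+,r;y_-,r')+\mathcal L(z_-,r;y_-,r').$$

*Proof.* List the endpoints of $J$ and the positions of all the rays at time $r$ as $z_0<\dots<z_n$. For points $o$ later than time $r$, put

$$\Delta_i(o)=\mathcal L(z_i,r;o)-\mathcal L(z_{i-1},r;o),\qquad1\le i\le n.$$

In the notation of Lemma 1,

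$$\Delta_i(q)-\Delta_i(p)=F(z_i)-F(z_{i-1}). \tag{3}$$

In particular, each $\Delta_i$ is nondecreasing along horizontal lines.

Give $\{1,\dots,n\}\times\mathbb R$ the product of counting measure and Lebesgue measure. To each trident attach the two sets

$$\begin{aligned}
S^-&=\{(i,a):[z_{i-1},z_i]\subset[g_1(r),g_2(r)],\ \ \Delta_i(q)<a<\Delta_i(p)\},\\
S^+&=\{(j,a'):[z_{j-1},z_j]\subset[g_2(r),g_3(r)],\ \ \Delta_j(p)<a'<\Delta_j(q)\}.
\end{aligned}$$

One can picture $(i,a)$ as a particle following the level set $\{\Delta_i=a\}$. The pairs in $S^-\times S^+$ cross at this trident, and the point of the proof is that no pair crosses twice.

*Step 1: each of $S^\pm$ has measure at least $\delta$.* Since $p$ lies on $g_2$, we have $F(g_2(r))=\mathcal L(p;q)$. By (3) and telescoping, the measure of $S^-$ is at least $F(g_1(r))-F(g_2(r))$. Likewise, the measure of $S^+$ is at least $F(g_3(r))-F(g_2(r))$. Both differences are at least $\delta$ by (2).

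*Step 2: all the sets $S^\pm$ lie in one set of measure $Q$.* Suppose $[z_{i-1},z_i]\subset[g_1(r),g_3(r)]$. Apply Lemma 1(c) to two points of $g_1$, with $z_*=g_1(r)$. By (3), $\Delta_i$ is nondecreasing in time along $g_1$. In the same way, it is nonincreasing in time along $g_3$. Together with horizontal monotonicity, this gives, for both $o=p$ and $o=q$,

$$\Delta_i(y_-,r')\le\Delta_i(g_1[s])\le\Delta_i(o)\le\Delta_i(g_3[s])\le\Delta_i(y_+,r'). \tag{4}$$

So $S^\pm$ are contained in

$$X=\{(i,a):\Delta_i(y_-,r')<a<\Delta_i(y_+,r')\}.$$

By telescoping, $X$ has measure $Q$.

*Step 3: the sets $S^-\times S^+$ of separated tridents are disjoint.* Suppose $((i,a),(j,a'))$ belongs to both. Then $i<j$.

If $s=\tilde s$ and $g_3(s)\le\tilde g_1(s)$, then (4) gives the contradiction

$$a<\Delta_i(g_3[s])\le\Delta_i(\tilde g_1[s])<a.$$

If $t\le\tilde s$, we use the inequalities

$$\Delta_i(q)<a<\Delta_i(\tilde p),\qquad \Delta_j(\tilde p)<a'<\Delta_j(q).$$

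They show that $H(z)=\mathcal L(z,r;\tilde p)-\mathcal L(z,r;q)$ satisfies $H(z_{i-1})<H(z_i)$ and $H(z_{j-1})>H(z_j)$. The larger of $H(z_i)$ and $H(z_{j-1})$ then exceeds both $H(z_{i-1})$ and $H(z_j)$. Since $\tilde p$ is not earlier than $q$, this contradicts Lemma 1(b).

Thus $X\times X$ contains $m$ disjoint sets, each of measure at least $\delta^2$. ∎

**Proposition 3.** *Almost surely, there is no trident with rational times whose three rays have a common direction.*

*Proof.* By countability and translation invariance, it suffices to treat fixed times $0<t$ and a fixed gap $\delta$. For positive integers $M,K$ and $\varepsilon\in\{1,\frac12,\frac13,\dots\}$, let $E_{M,K,\varepsilon}$ be the event that some trident with these times and this gap satisfies

$$\max_k|g_k(r)|\le M(1+|r|),\qquad g_3(r)-g_1(r)\le K+\varepsilon|r|\qquad\text{for all }r\le0. \tag{5}$$

All the conditions on $(\mathcal L,g_1,g_2,g_3)$ are closed under locally uniform convergence. So this event is the projection of a closed subset of a Polish space. It is therefore analytic, and measurable for the completed law of $\mathcal L$.

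Put $A=M(4+t)$. We claim that

$$\mathbb P(E_{M,K,\varepsilon})\le128A^4\varepsilon/\delta^2. \tag{6}$$

The events increase with $K$, and the bound does not depend on $K$. So (6) implies that $\bigcup_M\bigcap_\varepsilon\bigcup_KE_{M,K,\varepsilon}$ is null. A trident with a common direction forces this event, so it remains to prove (6).

Consider the $N^2$ translates of $E_{M,K,\varepsilon}$ by the vectors $(2Mi,tj)$, for integers $0\le i,j<N$. Let $Z_N$ be the number of them that occur, and choose one trident for each of those.

These tridents are pairwise separated. For different $j$, their time intervals do not overlap. For equal $j$, the trident with index $i$ lies in $[2Mi-M,2Mi+M]$ at time $tj$.

By (5), all their rays lie in $I=[-AN,AN]$ at times $-2N$ and $-N$. At time $-2N$, each trident has width at most $K+\varepsilon(2+t)N$. For large $N$ this is at most $\varepsilon AN$. So at time $-2N$ each trident lies in one of the $2/\varepsilon$ intervals

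$$J_l=-AN+\varepsilon AN\,[l,l+2],\qquad l=0,1,\dots,2/\varepsilon-1.$$

Apply Lemma 2 to each $J_l$, with $r=-2N$ and $r'=-N$. By (L3),

$$Q=\frac{2\,|I|\,|J_l|}{N}+O(\sqrt N)=8\varepsilon A^2N+O(\sqrt N).$$

Summing over $l$ gives, almost surely,

$$\limsup_{N\to\infty}\frac{Z_N}{N^2}\le\frac2\varepsilon\cdot\frac{(8\varepsilon A^2)^2}{\delta^2}=\frac{128A^4\varepsilon}{\delta^2}.$$

By translation invariance, $\mathbb E[Z_N/N^2]=\mathbb P(E_{M,K,\varepsilon})$. Since $Z_N/N^2\le1$, the reverse Fatou lemma gives (6). ∎

## 4. Every solution is a maximum of two Busemann functions

The next lemma is routine. Versions of it appear in [BBS1, BBS2, RS], and the comparison point in the last part of the proof is the one used in [BBS1, Appendix A].

**Lemma 4.** *Let $b$ be an eternal solution. Then $b$ is continuous. The supremum in (1) is attained, also when it is restricted to a closed half-line. There is a $b$-ray from every point. If $b$ is $\xi$-eternal, then every $b$-ray has direction $\xi$.*

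*Proof.* For any $t'>s$, (1) and (L3) give

$$b(z,s)\le b(0,t')-\mathcal L(z,s;0,t')\le\frac{z^2}{t'-s}+O(1+|z|). \tag{7}$$

By (L3) again, $b(z,s)+\mathcal L(z,s;q)\to-\infty$ as $|z|\to\infty$, uniformly for $q$ in a compact subset of $\mathbb R\times(s,t')$. For such $q$, the supremum in (1) may therefore be restricted to a fixed compact interval. Local uniform continuity of $\mathcal L$ shows that $b$ is continuous. It follows that the suprema are attained.

Starting from a point at time $t$, choose successive maximizers in (1) at times $t-1,t-2,\dots$, and join them by geodesics. Defects are nonnegative and additive along a geodesic, so they vanish within each piece. By (L1), $e_b(p,q)\le e_b(p,o)+e_b(o,q)$, so they vanish along the whole path. This path is a $b$-ray.

Now let $b$ be $\xi$-eternal, and let $g$ be a $b$-ray from $q=(y,t)$. For large $T$, put $x=g(-T)-\xi T$. By (1), the ray property and (L3),

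$$\begin{aligned}
b(x,0)-b(q)&\ge\mathcal L(g[-T];x,0)-\mathcal L(g[-T];q)\\
&=\frac{(x-y-\xi t)^2}{T+t}+2\xi x+O\big(\sqrt{|x|+T}\big).
\end{aligned}$$

As $T\to\infty$, the left side is $2\xi x+o(|x|+T)$ by the slope condition. Hence $(x/T)^2=o(1+|x|/T)$, and so $x/T\to0$. ∎

If $b,b'$ are eternal solutions and $p$ precedes $q$ on a $b$-ray $g$, then

$$(b'-b)(q)-(b'-b)(p)=e_{b'}(p,q)\ge0. \tag{8}$$

So $b'-b$ is nondecreasing in time along $g$. It is constant along $g$ exactly when $g$ is also a $b'$-ray.

**Lemma 5.** *Let $b$ be an eternal solution. If some ray from $q$ is both a $b$-ray and a $u$-ray, then $b-u$ attains its infimum over $\mathbb R^2$ at $q$. The same holds with $v$ in place of $u$. If $\xi\in\Xi$, no ray is both a $u$-ray and a $v$-ray.*

*Proof.* By (B2), a $u$-ray from an arbitrary point $q'$ meets the given ray at some point $o$. By (8),

$$(b-u)(q')\ge(b-u)(o)=(b-u)(q).$$

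The proof for $v$ is the same. For the last assertion, take $b=v$ and note that $v-u$ is unbounded below by (B3). ∎

For the rest of the proof of the theorem, fix $\xi\in\Xi$. Define

$$b_c=\max\{u,\,v-c\}\quad(c\in\mathbb R),\qquad b_{-\infty}=v,\qquad b_{+\infty}=u.$$

**Proposition 6.** *Each $b_c$ is a $\xi$-eternal solution. Every $\xi$-eternal solution is equivalent to $b_c$ for exactly one $c\in[-\infty,+\infty]$.*

*Proof.* Equation (1) and the slope condition are preserved by adding constants and by taking the maximum of two functions. This gives the first assertion.

The function $b_c-u$ equals $D$, $\max\{D-c,0\}$ or $0$, according as $c$ is $-\infty$, finite or $+\infty$. By (B3) and continuity, $D$ maps every horizontal line onto $\mathbb R$. So no two of the $b_c$ differ by a constant, even on a single horizontal line.

Now let $b$ be any $\xi$-eternal solution, and let $q$ have rational time $t$. We claim that some ray from $q$ is a ray for two of the three solutions $b,u,v$.

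Suppose not. Call these solutions $h_1,h_2,h_3$, and choose an $h_k$-ray $g_k$ from $q$ for each $k$. For $j\ne k$, (8) shows that $r\mapsto e_{h_j}(g_k[r],q)$ is nonnegative, nonincreasing and not identically zero. So there are a rational $s<t$ and a $\delta>0$ such that

$$e_{h_j}(g_k[r],q)\ge\delta\qquad(r\le s,\ j\ne k).$$

Since $e_{h_j}(g_j[r],q)=0$, the three rays are disjoint on $(-\infty,s]$. Relabel so that $g_1<g_2<g_3$ there, and put $p=g_2[s]$. For $k=1,3$ and $r<s$, we have $e_{h_k}(g_k[r],q)=0$ and $e_{h_k}(g_k[r],p)\ge0$. Therefore

$$\mathcal L(g_k[r];q)-\mathcal L(g_k[r];p)\ge h_k(q)-h_k(p)\ge\mathcal L(p;q)+\delta. \tag{9}$$

So the rays form a trident. By Lemma 4, all three have direction $\xi$. This contradicts Proposition 3 and proves the claim.

By Lemma 5, the two solutions sharing a ray are $b$ and one of $u,v$. Put $c_-=\inf(b-u)$ and $c_+=\inf(b-v)$, with values in $[-\infty,\infty)$. By definition,

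$$b\ge\max\{u+c_-,\,v+c_+\},$$

and Lemma 5 gives equality at $q$. In particular, at least one of $c_\pm$ is finite. Points with rational time are dense, so equality holds everywhere by continuity. Hence $b$ is equivalent to some $b_c$. ∎

## 5. The interfaces are the edges of level sets

For $c\in\mathbb R$, continuity and (B3) allow us to write

$$\{x:D(x,t)=c\}=[\lambda_c(t),\rho_c(t)],$$

a nonempty compact interval.

**Proposition 7.** *We have $\mathcal T^{\xi,-}=\{\lambda_c:c\in\mathbb R\}$ and $\mathcal T^{\xi,+}=\{\rho_c:c\in\mathbb R\}$.*

*Proof.* We prove the first equality. The second follows from the same argument after reflecting space and exchanging $u$ and $v$.

Take a point $(x_0,s)$, and put $c=D(x_0,s)$ and $d=d_{(x_0,s)}$. By (B3), the function $b_c(\cdot,s)$ equals $u(\cdot,s)$ on $(-\infty,x_0]$ and equals $v(\cdot,s)-c$ on $[x_0,\infty)$. So the initial condition defining $d$ is

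$$f=b_c(\cdot,s)-u(x_0,s).$$

Consequently, $d(q)\ge0$ exactly when $z\mapsto b_c(z,s)+\mathcal L(z,s;q)$ has a maximizer $z\ge x_0$. Likewise, $d(q)\le0$ exactly when it has a maximizer $z\le x_0$. We record two facts.

**(I)** *If $d(q)\ge0$, then $D(q)\ge c$. If $d(q)\le0$, then $D(q)\le c$.*

Indeed, a maximizer $z\ge x_0$ gives

$$u(q)\le b_c(q)=v(z,s)-c+\mathcal L(z,s;q)\le v(q)-c.$$

The second statement is symmetric.

**(II)** *Suppose $D(q)\ge c$, and let $g$ be a $v$-ray from $q$. Then $D\ge c$ along $g$. If also $q$ is later than time $s$ and $g(s)\ge x_0$, then $d(q)\ge0$.*

Indeed, by (8), $D$ is nonincreasing in time along $g$. So $D\ge c$ and $b_c=v-c$ along $g$. Thus $g$ is a $b_c$-ray, and $g(s)$ is a maximizer.

*Step 1: $\lambda_c$ satisfies the interface equation.* Take $x_0=\lambda_c(s)$. The condition $g(s)\ge x_0$ in (II) is then automatic. So (I) and (II) show that $d(q)\ge0$ if and only if $D(q)\ge c$. Hence

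$$\tau^-_{(\lambda_c(s),s)}(t)=\lambda_c(t)\qquad(t>s).$$

*Step 2: $\lambda_c$ is continuous.* Keep $x_0=\lambda_c(s)$, and let $\eta>0$. Since $D(x_0-\eta,s)<c$, continuity of $D$ gives $\lambda_c(t)>x_0-\eta$ for $t$ near $s$. It remains to prove the upper bound.

For $t<s$, take a $v$-ray $g$ from $(x_0,s)$. By (II), $\lambda_c(t)\le g(t)$, and $g(t)\to x_0$ as $t\uparrow s$.

As $t\downarrow s$, the bounds (7) and (L3) give

$$\sup_{z\le x_0}\{b_c(z,s)+\mathcal L(z,s;x_0+\eta,t)\}\le\sup_{z\le x_0}\Big\{C'(1+z^2)-\frac{(x_0+\eta-z)^2}{t-s}\Big\}\longrightarrow-\infty.$$

The supremum over all $z$ is $b_c(x_0+\eta,t)$, which stays bounded. So $d(x_0+\eta,t)>0$ for $t$ slightly larger than $s$. By (I), $\lambda_c(t)\le x_0+\eta$ for such $t$.

Steps 1 and 2 show that $\lambda_c\in\mathcal T^{\xi,-}$.

*Step 3: there are no other interfaces.* Let $\tau\in\mathcal T^{\xi,-}$, let $s<t$, and put $c=D(\tau[s])$. By (I), $d_{\tau[s]}(x,t)$ is negative for $x<\lambda_c(t)$ and positive for $x>\rho_c(t)$. Hence $\tau(t)\in[\lambda_c(t),\rho_c(t)]$. Since $s<t$ were arbitrary, $D$ has a constant value $c$ along $\tau$.

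Suppose that $\lambda_c(t)<\tau(t)$ for some $t$. Let $g$ be a $v$-ray from $q=(\lambda_c(t),t)$. For every $s<t$, the point $q$ lies strictly to the left of $\tau^-_{\tau[s]}(t)=\tau(t)$, so $d_{\tau[s]}(q)<0$. By (II), $g(s)<\tau(s)$, and therefore

$$c\le D(g[s])\le D(\tau[s])=c.$$

So $D$ is constant along $g$. By (8), $g$ is both a $u$-ray and a $v$-ray, contrary to Lemma 5. Hence $\tau=\lambda_c$. ∎

**Proof of the theorem.** Set $\lambda_{\pm\infty}=\rho_{\pm\infty}=\nu_{\pm\infty}$. Different values of $c$ give different paths. By Proposition 7, the maps $c\mapsto\lambda_c$ and $c\mapsto\rho_c$ are therefore bijections from $[-\infty,+\infty]$ onto $\overline{\mathcal T}^{\xi,-}$ and $\overline{\mathcal T}^{\xi,+}$. By Proposition 6, the maps

$$\lambda_c\mapsto[b_c]\qquad\text{and}\qquad\rho_c\mapsto[b_c]$$

are bijections onto the set of equivalence classes of $\xi$-eternal solutions.

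Property 1 holds because $b_{-\infty}=v$ and $b_{+\infty}=u$.

For property 2, let $\tau$ be $\lambda_c$ or $\rho_c$, with $c$ finite. Then $b_c=u$ on and to the left of $\tau$, and $b_c=v-c$ on and to the right of it. Since $c=v(\tau[0])-u(\tau[0])$, (B1) gives

$$b_c(x,t)-u(\tau[0])=\begin{cases}W^{\xi-}(\tau(0),0;x,t),&x\le\tau(t),\\ W^{\xi+}(\tau(0),0;x,t),&x\ge\tau(t).\end{cases}$$

None of the null sets we discarded depends on $\xi$, so this holds for all $\xi\in\Xi$ simultaneously. ∎

## 6. Two by-products

**Busani's theorem.** *Almost surely, for every $\xi$, every ray with direction $\xi$ is a $u$-ray or a $v$-ray. Hence, among any three rays with a common direction, two coalesce.*

*Proof.* We use one more fact, [BSS, Theorem 6.5]: a ray $g$ from $q$ with direction $\xi$ satisfies $g_1\le g\le g_3$ for some $u$-ray $g_1$ and some $v$-ray $g_3$ from $q$.

Suppose that $q$ has rational time and that $g$ is neither a $u$-ray nor a $v$-ray. Defects are nonnegative and additive along $g$. So $e_u(g[s],q)$ and $e_v(g[s],q)$ are both positive for a sufficiently negative rational $s$. As in (9), $(g_1,g,g_3)$ is then a trident, contrary to Proposition 3.

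For general $q$, truncate $g$ at rational times increasing to the time of $q$, and use continuity. The last assertion follows from (B2). ∎

**The number of solutions.** We also recover [BBS1, Corollary 1.4]. For $\xi\in\Xi$, Proposition 6 and its proof give uncountably many classes of $\xi$-eternal solutions, and no two inequivalent solutions differ by a constant on any horizontal line. For $\xi\notin\Xi$ we have $u=v$, so every $b$-ray of a $\xi$-eternal solution $b$ is a $u$-ray. By Lemma 5, $b-u$ attains its infimum at every point. Hence there is exactly one class.
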